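\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[bottom=3cm, top=3cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs,lmodern,framed,changepage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\title{\textbf{A short proof of the asymptotic stability of solitary waves for the 1D near-cubic Schrödinger equation with an internal mode}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{adjustwidth}{80pt}{80pt}
\small \textsc{Abstract.} Rialland proved that, for a class of perturbations $g$, the small solitary waves of $i\,\partial_t\psi+\partial_x^2\psi+|\psi|^2\psi+g(|\psi|^2)\psi=0$ have exactly one internal mode, and that they are asymptotically stable for even data under the Fermi golden rule. We give short proofs of both theorems. The radiation and the square of the internal mode amplitude solve an almost linear system, and the Fermi golden rule prevents this system from having an embedded eigenvalue. A compactness argument turns this fact into an inequality that closes a single virial estimate. No transformation of the evolution problem and no dispersive or smoothing estimate is needed.
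\end{adjustwidth}

\section{Introduction}

We study the long-time behaviour of solutions to
\begin{equation}\label{NLS}
i\,\partial_t\psi+\partial_x^2\psi+|\psi|^2\psi+g(|\psi|^2)\psi=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $g:[0,+\infty)\to\R$ gives a lower order correction to the cubic term at small amplitudes. We write
\[ G(s)=\int_0^sg,\qquad h(s)=s+g(s),\qquad H(s)=\int_0^sh,\qquad f(u)=h(|u|^2)u. \]
Our standing assumption is
\[ \begin{array}{ccl}(H_1)&:&g\in\mathscr C^5((0,+\infty))\cap\mathscr C^1([0,+\infty)),\ \ g\not\equiv0\text{ near }0,\text{ and, as }s\to0^+,\\[2pt] &&g^{(k)}(s)=o(s^{1-k})\text{ for }0\leqslant k\leqslant4,\quad g^{(5)}(s)=\mathcal O(s^{-4}).\end{array} \]
It gives $|D^kf(u)|\leqslant C|u|^{3-k}$ for $k\leqslant2$ and $u$ small, so that $f$ is of class $\mathscr C^2$ on $\C=\R^2$. The Cauchy problem is then locally well-posed in $H^1(\R)$, with conservation of the mass $\int|\psi|^2$ and of the energy \cite{Caz}.

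For small $\omega>0$, let $\phi_\omega$ be the unique positive even $H^1$ solution of
\begin{equation}\label{eqphi}
\phi_\omega''=\omega\phi_\omega-f(\phi_\omega).
\end{equation}
Then $e^{i\omega t}\phi_\omega$ is a solitary wave of \eqref{NLS}. Its orbital stability is classical \cite{CL,GSS,IK,We}; the usual slope condition $\partial_\omega\int\phi_\omega^2>0$ is checked in Lemmas 1 and 5 below.

\begin{leftbar}
\textbf{Proposition 1.} Let $\omega_0>0$ be small and let $\epsilon>0$. If $\psi(0)$ is close enough to $\phi_{\omega_0}$ in $H^1(\R)$, then the solution $\psi$ of \eqref{NLS} is global and
\[ \inf_{\gamma,\sigma\in\R}\|\psi(t)-e^{i\gamma}\phi_{\omega_0}(\cdot-\sigma)\|_{H^1}\leqslant\epsilon\qquad\text{for all }t\in\R. \]
\end{leftbar}

Asymptotic stability in the energy space was obtained by Martel for $g(s)=-s^2$ in \cite{Ma1} and for $g(s)=s^2$ in \cite{Ma2}. Rialland extended these two results to general perturbations in \cite{Ri1} and \cite{Ri2} respectively, and Cuccagna and Maeda \cite{CM2} treated pure powers close to the cubic one. Our purpose is to give a simpler proof of the two theorems of \cite{Ri2}. Apart from textbook analysis, we only rely on the Cauchy theory and on Proposition 1.

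The linearization of \eqref{NLS} at the solitary wave reads $\partial_tu_1=\cL_-u_2$, $\partial_tu_2=-\cL_+u_1$, where
\[ \cL_-=-\partial_x^2+\omega-h(\phi_\omega^2)\qquad\text{and}\qquad\cL_+=\cL_--2\phi_\omega^2h'(\phi_\omega^2). \]
Its oscillations at frequency $\tau\geqslant0$ are described by the system
\begin{equation}\label{sysL}
\cL_+u_1=\tau u_2,\qquad\cL_-u_2=\tau u_1.
\end{equation}
A non-zero $H^2$ solution with $\tau>0$ is called an \textit{internal mode}. When $g=0$, there is a resonance at the threshold $\tau=\omega$, which a perturbation may turn into an internal mode \cite{CGNT,CG,PKA}. The condition given in \cite{Ri2} for this to happen is
\[ \begin{array}{ccl}(H_2)&:&\displaystyle\lim_{\omega\to0}\frac1{\varepsilon_\omega^2\sqrt\omega}\int_\R\mathfrak B(\phi_\omega^2)\dd x=+\infty,\quad\text{where}\\[10pt] &&\displaystyle\mathfrak B(s)=-3g(s)+sg'(s)+4\frac{G(s)}s,\qquad\varepsilon_\omega=\max_{0\leqslant k\leqslant4}\ \sup_{0<s\leqslant3\omega}|s^{k-1}g^{(k)}(s)|.\end{array} \]
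By $(H_1)$, $\varepsilon_\omega\to0$ as $\omega\to0$. The model case is $g(s)=s^\sigma$ with $\sigma>1$.

\begin{leftbar}
\textbf{Theorem 1.} Suppose $(H_1)$ and $(H_2)$, and let $\omega>0$ be small. There is $\lambda\in(0,1)$, tending to $1$ as $\omega\to0$, such that \eqref{sysL} with $\tau=\omega\lambda$ has a non-zero real even solution $\cV=(\cV_1,\cV_2)$, which decays exponentially together with $\cV'$ and $\cV''$. If $\tau\geqslant0$ and $u=(u_1,u_2)$ is any real solution of \eqref{sysL} with $u'\in L^2(\R)^2$, then one of the following holds:
\begin{itemize}
\item $u=0$;
\item $\tau=0$ and $u=(c_1\phi_\omega',c_2\phi_\omega)$ with $c_1,c_2\in\R$;
\item $\tau=\omega\lambda$ and $u=c\cV$ with $c\in\R$.
\end{itemize}
\end{leftbar}

\textit{Remark 1.} For $u\in H^2(\R)^2$ this is \cite[Theorem 1]{Ri2}. Asking only for $u'\in L^2$ also excludes a resonance at $\tau=\omega$. This larger class is the one that the virial estimate produces.

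The internal mode is damped through its second harmonic $2\omega\lambda$, which lies in the continuous spectrum. This mechanism goes back to \cite{Sig,SW}. Set
\[ \cG_1=\cV_1^2\phi_\omega\big(3+3g'(\phi_\omega^2)+2\phi_\omega^2g''(\phi_\omega^2)\big)-\cV_2^2\phi_\omega\big(1+g'(\phi_\omega^2)\big),\qquad\cG_2=2\cV_1\cV_2\phi_\omega\big(1+g'(\phi_\omega^2)\big). \]
The \textit{Fermi golden rule} at a frequency $\omega_0$ is the hypothesis
\[ \begin{array}{ccl}(H_3)&:&\text{for $\omega=\omega_0$ and $\tau=2\omega_0\lambda$, the system \eqref{sysL} has a bounded solution $(\mathfrak g_1,\mathfrak g_2)$}\\[2pt] &&\text{such that }\int_\R(\cG_1\mathfrak g_1+\cG_2\mathfrak g_2)\neq0.\end{array} \]

\begin{leftbar}
\textbf{Theorem 2.} Suppose $(H_1)$ and $(H_2)$. Let $\omega_0>0$ be small and satisfy $(H_3)$. There is $\delta>0$ such that the following holds for every solution $\psi$ of \eqref{NLS} with $\psi(0)$ even and $\|\psi(0)-\phi_{\omega_0}\|_{H^1}<\delta$. There are $\omega_+>0$ and $\gamma\in\mathscr C^1([0,+\infty),\R)$ such that $\gamma'(t)\to\omega_+$ as $t\to+\infty$ and, on every bounded interval $I$,
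\[ \lim_{t\to+\infty}\|\psi(t)-e^{i\gamma(t)}\phi_{\omega_+}\|_{L^\infty(I)}=0. \]
\end{leftbar}

\textit{Remark 2.} In \cite{Ri2}, the integral in $(H_3)$ is computed with one particular bounded solution, and it is assumed to have a positive lower bound for $|\omega-\omega_0|\leqslant\omega_0/2$. That assumption implies $(H_3)$, so Theorem 2 contains \cite[Theorem 2]{Ri2}. We refer to \cite{Ma2,Ri2} for the verification of the hypothesis on examples. The proof also shows that $\omega_+\to\omega_0$ as $\delta\to0$.

\textit{Remark 3.} Let us describe the argument. Denote by $v$ the radiation, by $b\in\C$ the amplitude of the internal mode, and by $N$ a local norm of the pair $Y=(v,b^2/2)$. A virial estimate at a large scale $A$ gives, with $C$ independent of $A$,
\[ \int\|\partial_x(e^{-|x|/A}v)\|_{L^2}^2\dd t\leqslant C\int N^2\dd t+\text{(bounded terms)}. \]
The difficulty is to obtain the reverse inequality with a small constant. In \cite{Ma2,Ri2} this takes two successive transformations of the evolution problem, their regularization and inversion, a virial estimate for a fourth-order operator, and a separate functional for $b$. Cuccagna and Maeda \cite{CM2} saw that the transformations and the second virial estimate can be replaced by linear estimates for the original operator, and their proof is the closest to ours. It uses Kato smoothing, derived from Jost functions and the dispersive theory of \cite{KS}, and it keeps the separate estimate for $b$. For the generalized BBM equation, the smoothing estimates were recently obtained by a Fredholm argument \cite{CDM}.

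We observe that $Y$ solves an autonomous linear system, up to modulation terms and errors $o(N)$. By Theorem 1 and $(H_3)$, this system has no time-harmonic solution with $\partial_xv\in L^2$ that satisfies the orthogonality conditions. The Arzelà--Ascoli theorem then gives the reverse inequality at each time frequency, with a constant that is uniform and as small as we wish. Plancherel's theorem finishes the proof. Thus $v$ and $b$ are controlled together, and no resolvent is constructed on the continuous spectrum. We need no expansion of $\cV$ as $\omega\to0$ either. The price of compactness is that $\delta$ is not explicit.

\textit{Remark 4.} Several ingredients are borrowed, although we prove them here. The factorization in Lemma 3 comes from \cite{CGNT} for powers and from \cite{Ma1,Ri1} in the present setting. The internal mode is built by the weak coupling method of \cite{Si,Me}, as in \cite{Ma2,Ri2}; we use the same computation for uniqueness. Embedded eigenvalues are excluded in much greater generality in \cite{CGP}. The virial estimate, with its treatment of the quartic term, is from \cite{KMM2,Ma1}, and quadratic variables such as $b^2$ are used in \cite{KMM1,KM,Ma2}. Our profile is a simple case of the refined profiles of \cite{CM1}, and the convergence of the frequency follows \cite{CM2,Ri2}. Finally, compactness-uniqueness arguments and the passage from stationary to time-dependent inequalities are classical in control and scattering theory \cite{BLR,BZ,Ka}.

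Theorem 1 is proved in section 2. In section 3 we decompose the solution and derive the system for $Y$. Section 4 contains the virial estimate. The Fermi golden rule is used in section 5 and the compactness argument is in section 6. Section 7 concludes the proof of Theorem 2.

We write $\langle u,z\rangle=\operatorname{Re}\int_\R u\bar z$, and $\|\cdot\|$ is the $L^2$ norm. A dot denotes a time derivative. In section 2, the constants $C$ in Lemmas 1, 3 and 4 are independent of $\omega$. From section 3 on, constants may depend on $\omega_0$, but never on $t$ or on the parameters $\epsilon$, $A$, $T$.

\section{Construction and uniqueness of the internal mode}

\subsection{The rescaled solitons}

In this section only, we use the variable $y=\sqrt\omega\,x$. Write $\phi_\omega(x)=\sqrt\omega\,Q(y)$, $h_\omega(s)=h(\omega s)/\omega$, $H_\omega(s)=H(\omega s)/\omega^2$ and $\xi=Q'/Q$. Equation \eqref{eqphi} and its first integral become
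\begin{equation}\label{xi}
\xi'+\xi^2=1-h_\omega(Q^2),\qquad\xi^2=1-\frac{H_\omega(Q^2)}{Q^2}.
\end{equation}
After dividing $\tau$ by $\omega$, the system \eqref{sysL} becomes
\begin{equation}\label{sysLr}
L_+u_1=\tau u_2,\qquad L_-u_2=\tau u_1,
\end{equation}
with $L_-=-\partial_y^2+1-h_\omega(Q^2)$, $L_+=L_--p$ and $p=2Q^2h_\omega'(Q^2)$.

\begin{leftbar}
\textbf{Lemma 1.} For small $\omega$, we have $Q^2\leqslant3$, $|\xi|\leqslant1$ and $Q\leqslant Ce^{-|y|/2}$. The kernels of $L_+$ and $L_-$ in $H^2$ are spanned by $Q'$ and $Q$ respectively. The operator $L_+$ is invertible on even functions, and $\langle Q,L_+^{-1}Q\rangle<0$.
\end{leftbar}

\textit{Proof.} Take $\omega$ so small that $\varepsilon_\omega<1/3$. Wherever $Q^2\leqslant3$, \eqref{xi} gives $|\xi^2-1+Q^2/2|\leqslant\varepsilon_\omega Q^2/2$. Hence $Q^2$ never takes the value $3$, so $Q^2<3$ and $|\xi|\leqslant1$ on $\R$. Since $\xi(0)=0$, we also get $Q(0)^2\to2$ as $\omega\to0$. By continuous dependence for ODEs, $Q\to Q_0:=\sqrt2\sech$ in $\mathscr C^1_{\rm loc}$. In particular $Q(2)<1$ and $\xi(2)<0$. As $\xi^2\geqslant1/4$ wherever $Q\leqslant1$, it follows that $\xi\leqslant-1/2$ on $[2,+\infty)$, which proves the decay.

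We have $L_+Q'=L_-Q=0$, and two $H^2$ solutions of the same scalar equation have zero Wronskian. This determines the kernels. The essential spectrum of $L_+$ is $[1,+\infty)$ and $Q'$ is odd, so $L_+$ is invertible on even functions. The same is true of $L_+^0=-\partial_y^2+1-3Q_0^2$. As $\omega\to0$, $Q\to Q_0$ in $L^2\cap L^\infty$ and the potential of $L_+$ converges uniformly to that of $L_+^0$. Since $L_+^0(Q_0+yQ_0')=-2Q_0$, we find
\[ \langle Q,L_+^{-1}Q\rangle\longrightarrow-\tfrac12\langle Q_0,Q_0+yQ_0'\rangle=-\tfrac14\|Q_0\|^2<0.\tag*{\qedsymbol} \]

\subsection{The spectral problem}

We first describe the behaviour at infinity of solutions whose derivative is square integrable.

\begin{leftbar}
\textbf{Lemma 2.} Let $\tau\geqslant0$ and let $u=(u_1,u_2)$ satisfy $u'\in L^2$. Suppose that $L_+u_1-\tau u_2$ and $L_-u_2-\tau u_1$ are continuous and decay exponentially. Then $u$ and $u'$ are bounded. If $\tau\neq1$, then $u\in H^2$.
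\end{leftbar}

\textit{Proof.} Since $u=\mathcal O(1+|y|^{1/2})$, each of the functions $z=u_1\pm u_2$ solves $-z''+(1\mp\tau)z=k$ for some exponentially decaying $k$. If $1\mp\tau\neq0$, the equation gives $z\in H^{-1}$. Together with $z'\in L^2$, this yields $z\in H^1$ and then $z\in H^2$. If $1\mp\tau=0$, then $z'$ converges exponentially fast at $\pm\infty$. Its limits vanish because $z'\in L^2$, so $z$ is bounded. \hfill\qedsymbol

Next we conjugate \eqref{sysLr} to a system with small potentials. Let
\[ S=\partial_y-\xi,\qquad S^*=-\partial_y-\xi,\qquad q=-4\xi'-p,\qquad M_+=SS^*,\qquad M_-=SS^*+q. \]

\begin{leftbar}
\textbf{Lemma 3.} We have $L_-=S^*S$ and
\begin{equation}\label{conj}
S^2L_+L_-=M_+M_-S^2,\qquad L_-L_+(S^*)^2=(S^*)^2M_-M_+.
\end{equation}
Moreover $M_\pm=-\partial_y^2+1+a_\pm$, where
\begin{equation}\label{apm}
|a_\pm|\leqslant C\varepsilon_\omega e^{-|y|}\qquad\text{and}\qquad-\frac12\int_\R(a_++a_-)\dd y=\frac1{\sqrt\omega}\int_\R\mathfrak B(\phi_\omega^2)\dd x.
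\end{equation}
\end{leftbar}

\textit{Proof.} For a function $r$, let $\mathcal D_r$ be the operator $z\mapsto-(rz')'+r\xi^2z$. Expanding the products, we get
\[ SrS^*=\mathcal D_r-(r\xi)',\qquad S^*rS=\mathcal D_r+(r\xi)',\qquad\mathcal D_1r+r\mathcal D_1=2\mathcal D_r-r''. \]
In particular $S^*S=\mathcal D_1+\xi'=L_-$, $SS^*=\mathcal D_1-\xi'$, and $(SS^*)^2-(S^*S)^2=-4\mathcal D_{\xi'}+2\xi'''$. Since $p+q=-4\xi'$,
\[ SL_+S^*-S^*M_-S=(SS^*)^2-(S^*S)^2-SpS^*-S^*qS=2(\xi''+2\xi\xi'+p\xi)'. \]
The right-hand side vanishes, as one sees by differentiating the first identity in \eqref{xi}. Multiplying $SL_+S^*=S^*M_-S$ by $S$ on both sides, or by $S^*$ on both sides, gives \eqref{conj}.

By \eqref{xi}, with $s=Q^2$,
\[ a_+=h_\omega(s)-2\frac{H_\omega(s)}s,\qquad a_-=5h_\omega(s)-6\frac{H_\omega(s)}s-2sh_\omega'(s). \]
In both expressions the first term of $h_\omega(s)=s+g(\omega s)/\omega$ cancels. Hence $|a_\pm|\leqslant C\varepsilon_\omega Q^2$ and $a_++a_-=-2\mathfrak B(\omega Q^2)/\omega$, which gives \eqref{apm}. \hfill\qedsymbol

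We now solve the conjugated system
\begin{equation}\label{sysM}
M_+W_1=\tau W_2,\qquad M_-W_2=\tau W_1.
\end{equation}

\begin{leftbar}
\textbf{Lemma 4.} Suppose $(H_2)$ and let $\omega$ be small. There is exactly one $\tau\in[0,1]$, denoted by $\lambda$, for which \eqref{sysM} has a non-zero bounded solution, and $1-C\varepsilon_\omega^2\leqslant\lambda<1$. This solution is unique up to a factor, it is even, and it decays exponentially together with its derivative. For $\tau>1$, \eqref{sysM} has no non-zero solution in $H^2$.
\end{leftbar}

\textit{Proof.} In terms of $X=(W_1+W_2,W_1-W_2)$, the system reads
\begin{equation}\label{sysX}
\left\{\begin{array}{l}-X_1''+(1-\tau)X_1=(PX)_1\\[2pt]-X_2''+(1+\tau)X_2=(PX)_2\end{array}\right.\qquad\text{where}\quad P=-\frac12\begin{pmatrix}a_++a_-&a_+-a_-\\a_+-a_-&a_++a_-\end{pmatrix}.
\end{equation}
Let $\kappa=\sqrt{1+\tau}\geqslant1$. For bounded $X$, the second equation means that $X_2=\frac1{2\kappa}e^{-\kappa|\cdot|}*(PX)_2$.

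\textit{(Case $\tau>1$.)} Let $X\in H^2$ be a solution and let $k=\sqrt{\tau-1}$. Since $X_1$ tends to $0$ at $+\infty$,
\[ X_1(y)=-\int_y^{+\infty}\frac{\sin k(z-y)}k\,(PX)_1(z)\dd z. \]
For $y\geqslant0$ the kernel is bounded by $z$, so $|X_1(y)|\leqslant C\varepsilon_\omega\|X\|_{L^\infty}$ with $C$ independent of $\tau$. The same bound holds for $y\leqslant0$, by integrating from $-\infty$, and it holds for $X_2$. Thus $X=0$ when $\omega$ is small.

\textit{(Case $0\leqslant\tau\leqslant1$.)} Write $\tau=1-\alpha^2$ with $\alpha\in[0,1]$, and set
\[ K_\alpha(y)=\frac12\begin{pmatrix}-\int_0^{|y|}e^{-\alpha r}\dd r&0\\0&\kappa^{-1}e^{-\kappa|y|}\end{pmatrix},\qquad T_\alpha X=K_\alpha*(PX). \]
We work in the space of continuous functions with finite norm $\sup|X(y)|/(1+y^2)$. An element $X$ of this space is a bounded solution of \eqref{sysX} if and only if, for some constant $c$,
\begin{equation}\label{BS}
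X=(c,0)+T_\alpha X\qquad\text{and}\qquad2\alpha c=\int_\R(PX)_1.
\end{equation}
Indeed, for $\alpha>0$ the conditions on the first component say that $X_1=\frac1{2\alpha}e^{-\alpha|\cdot|}*(PX)_1$. For $\alpha=0$, the equation $-z''=(PX)_1$ has a bounded solution exactly when $\int(PX)_1=0$, and its bounded solutions are then $c-\frac12|\cdot|*(PX)_1$.

We have $|K_\alpha|+|\partial_\alpha K_\alpha|\leqslant C(1+y^2)$. By \eqref{apm}, the norm of $T_\alpha$ and its Lipschitz constant with respect to $\alpha$ are therefore at most $C\varepsilon_\omega$. So \eqref{BS} is equivalent to $X=cX^\alpha$ and $c(\alpha-r(\alpha))=0$, where
\[ X^\alpha=(1-T_\alpha)^{-1}(1,0),\qquad r(\alpha)=\frac12\int_\R(PX^\alpha)_1=-\frac14\int_\R(a_++a_-)+\mathcal O(\varepsilon_\omega^2). \]
The function $r$ is $C\varepsilon_\omega^2$-Lipschitz on $[0,1]$. By \eqref{apm} and $(H_2)$, it takes its values in $(0,C\varepsilon_\omega]$. It thus has a unique fixed point $\alpha$, and we set $\lambda=1-\alpha^2$. The solution $X^\alpha$ is real and even because $T_\alpha$ preserves these properties. Since $\alpha>0$, the convolution formulas for its components give the exponential decay. \hfill\qedsymbol

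\textit{Proof of Theorem 1.} All potentials are $\mathscr C^4$, so the solutions of \eqref{sysLr} and \eqref{sysM} are $\mathscr C^6$ and we may apply \eqref{conj} to them. For $\tau>0$, it follows that the linear maps
\[ u\longmapsto W=\big(\tau^{-1}M_-S^2u_2,\ S^2u_2\big)\qquad\text{and}\qquad W\longmapsto V=\big((S^*)^2W_1,\ \tau^{-1}L_+(S^*)^2W_1\big) \]
send solutions of \eqref{sysLr} to solutions of \eqref{sysM}, and solutions of \eqref{sysM} to solutions of \eqref{sysLr}, respectively. By $(H_1)$ and \eqref{xi}, $h_\omega(Q^2)$ has two bounded derivatives, $\xi$ has three, and $a_+=\xi^2-\xi'-1$ has two. Using the equations to eliminate the derivatives of order two and higher, we obtain the pointwise bounds
\begin{equation}\label{transfer}
|W|\leqslant C_\tau(|u|+|u'|),\qquad|V|\leqslant C_\tau(|W|+|W'|).
\end{equation}

\textit{(Existence.)} Apply the second map to the solution given by Lemma 4. Then $V$ is even and decays exponentially. So does $V''$ by the equation, and $V'$ decays exponentially by interpolation. The kernel of $(S^*)^2$ is spanned by $1/Q$ and $y/Q$, so it contains no non-zero bounded function. Hence $V\neq0$, and we set $\cV(x)=V(\sqrt\omega\,x)$.

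\textit{(Uniqueness.)} Let $u$ solve \eqref{sysLr} with $u'\in L^2$. If $\tau=0$, Lemmas 2 and 1 give the result. If $\tau>0$, the first map is injective: $S^2u_2=0$ gives $u_2=(c_1+c_2y)Q$, then $\tau u_1=L_-u_2=-2c_2Q'$, then $\tau u_2=L_+u_1=0$, and so $u=0$. By Lemma 2 and \eqref{transfer}, $W$ is bounded. When $\tau>1$ it belongs to $L^2$, hence to $H^2$ by \eqref{sysM}. By Lemma 4, the space of such $u$ is trivial for $\tau\neq\lambda$ and has dimension at most one for $\tau=\lambda$. \hfill\qedsymbol

\section{Decomposition of the solution}

We return to the variable $x$ and fix $\omega_0$ as in Theorem 2, small enough that $\lambda>1/2$. From now on $\phi$, $\cL_\pm$, $\cV$ and $\cG_j$ refer to $\omega_0$, and $\mu=\omega_0\lambda$. Thus $\mu<\omega_0<2\mu$. An index $\omega$ is added for other frequencies. Since $\cL_-\geqslant0$ by Lemma 3 and $\cL_-\cV_2=\mu\cV_1\neq0$, we have
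\begin{equation}\label{V1V2}
\langle\cV_1,\cV_2\rangle=\mu^{-1}\langle\cL_-\cV_2,\cV_2\rangle>0.
\end{equation}
For $\nu>0$, let $\rho(x)=\sech(\nu x)$, and let $\cX^k$ be the space of real even functions $u$ such that $\rho^{-3}u\in H^k$. Note that $|u|\leqslant C\|u\|_{\cX^2}\,\rho^3$.

\begin{leftbar}
\textbf{Lemma 5.} If $\nu$ is small, then $\cL_+:\cX^2\to\cX^0$ is an isomorphism and the following holds for $\omega$ near $\omega_0$.
\begin{itemize}
\item The map $\omega\mapsto\phi_\omega\in\cX^2$ is $\mathscr C^1$. Its derivative $\Lambda$ at $\omega_0$ satisfies $\cL_+\Lambda=-\phi$ and $\langle\phi,\Lambda\rangle>0$.
\item There is a $\mathscr C^1$ map $\omega\mapsto(\cV^\omega,\mu_\omega)\in(\cX^2)^2\times\R$, equal to $(\cV,\mu)$ at $\omega_0$, such that $\cV^\omega$ solves \eqref{sysL} with $\tau=\mu_\omega$.
\end{itemize}
\end{leftbar}

\textit{Proof.} On even functions, the operator $\mathcal Ku=(\cL_+u_1-\mu u_2,\cL_-u_2-\mu u_1)$ is self-adjoint, its essential spectrum is $[\omega_0-\mu,+\infty)$ and its kernel is $\R\cV$. Its range is therefore $\cV^\perp$, which does not contain $(\cV_2,\cV_1)$ by \eqref{V1V2}. Hence
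\begin{equation}\label{border}
(u,c)\longmapsto\Big(\mathcal Ku-c(\cV_2,\cV_1),\ \int_\R u\cdot\cV\Big)
\end{equation}
is an isomorphism from $(H^2_{\rm even})^2\times\R$ onto $(L^2_{\rm even})^2\times\R$. Conjugation by $\rho^3$ changes this operator, and also $\cL_+$, by an operator whose norm tends to $0$ with $\nu$. For small $\nu$, both are thus isomorphisms between the weighted spaces, and $\phi,\cV_1,\cV_2\in\cX^2$.

The implicit function theorem now gives a $\mathscr C^1$ curve of solutions of \eqref{eqphi} in $\cX^2$ through $\phi$. These solutions are positive at $0$. They cannot vanish, since by the first integral a zero would be a double zero. So they are the $\phi_\omega$. Differentiating \eqref{eqphi} gives $\cL_+\Lambda=-\phi$, and Lemma 1 gives $\langle\phi,\Lambda\rangle>0$.

The potentials of $\cL_\pm^\omega$ are given by the diagonal entries of $Df(\phi_\omega)$, so they are $\mathscr C^1$ in $\omega$ with values in $L^\infty$. We apply the implicit function theorem to \eqref{sysL}, with the normalization $\int(u-\cV)\cdot\cV=0$. The differential in $(u,\tau)$ is \eqref{border}, and the second point follows. \hfill\qedsymbol

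We fix such a $\nu$. We identify a function $u_1+iu_2$ with the pair $(u_1,u_2)$, and we define
\[ \cA u=(\cL_-u_2,-\cL_+u_1),\qquad\Omega(u,z)=\int_\R(u_1z_2-u_2z_1), \]
so that $\Omega(u,z)=\langle iu,z\rangle$ and $\Omega(\cA u,z)=-\Omega(u,\cA z)$. Let $E$ be the space spanned by
\[ e_0=(0,\phi),\qquad e_1=(\cV_1,0),\qquad e_2=(0,\cV_2),\qquad e_3=(\Lambda,0). \]
We have $\cA e_0=0$, $\cA e_3=e_0$, $\cA e_1=-\mu e_2$ and $\cA e_2=\mu e_1$. So $E$ is invariant under $\cA$, with eigenvalues $0$ and $\pm i\mu$. Moreover $\Omega$ is non-degenerate on $E$. Indeed, $\langle\Lambda,\phi\rangle$ and $\langle\cV_1,\cV_2\rangle$ are positive, while $\mu\langle\cV_1,\phi\rangle=\langle\cV_2,\cL_-\phi\rangle=0$ and $\mu\langle\Lambda,\cV_2\rangle=\langle\cL_+\Lambda,\cV_1\rangle=0$.

For $b=b_1+ib_2$, we introduce $d=b^2/2$, that is,
\[ d_1=\tfrac12(b_1^2-b_2^2),\qquad d_2=b_1b_2. \]
With $h'$ and $h''$ evaluated at $\phi^2$, the quadratic part of $f$ at $\phi$ is
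\[ \tfrac12D^2f(\phi)(u,u)=\phi(3h'+2\phi^2h'')u_1^2+\phi h'u_2^2+2i\phi h'u_1u_2. \]
For $u=b_1\cV_1+ib_2\cV_2$, it equals
\begin{equation}\label{quad}
|b|^2\cG_0+d_1\cG_1+id_2\cG_2,\qquad\text{where}\quad\cG_0=\tfrac12\phi(3h'+2\phi^2h'')\cV_1^2+\tfrac12\phi h'\cV_2^2.
\end{equation}
To remove the non-oscillating term $|b|^2\cG_0$, we set $U=\cL_+^{-1}\cG_0\in\cX^2$ and use the profile
\[ \Phi=\Phi(\omega,b)=\phi_\omega+b_1\cV_1^\omega+ib_2\cV_2^\omega+|b|^2U. \]

\begin{leftbar}
\textbf{Lemma 6.} Let $\mathcal E=i\mu_\omega(b_2\partial_{b_1}-b_1\partial_{b_2})\Phi+\partial_x^2\Phi-\omega\Phi+f(\Phi)$. As $(\omega,b)\to(\omega_0,0)$, uniformly in $x$,
\[ \mathcal E=d_1\cG_1+id_2\cG_2+o(|b|^2)\rho^3. \]
\end{leftbar}

\textit{Proof.} Let $u=\Phi-\phi_\omega$. The operator $b_2\partial_{b_1}-b_1\partial_{b_2}$ annihilates $|b|^2$. The equations of $\phi_\omega$ and $\cV^\omega$ then give
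\[ \mathcal E=f(\phi_\omega+u)-f(\phi_\omega)-Df(\phi_\omega)u-|b|^2\cL_+^\omega U. \]
By Lemma 5, $u=b_1\cV_1+ib_2\cV_2+o(|b|)\rho^3$ and $\cL_+^\omega U=\cG_0+o(1)\rho^3$. We conclude by Taylor's formula and \eqref{quad}, since $D^2f$ is uniformly continuous on bounded sets. \hfill\qedsymbol

\begin{leftbar}
\textbf{Lemma 7.} For every small $\epsilon>0$ there is $\delta>0$ such that any solution $\psi$ as in Theorem 2 can be written
\[ \psi(t)=e^{i\gamma(t)}\big(\Phi(\omega(t),b(t))+v(t)\big),\qquad t\in\R, \]
where $\gamma,\omega,b$ are $\mathscr C^1$, $v\in\mathscr C(\R,H^1)\cap\mathscr C^1(\R,H^{-1})$ is even in $x$, and
\[ |\omega-\omega_0|+|b|+\|v\|_{H^1}\leqslant\epsilon,\qquad\Omega(v,e_k)=0\quad\text{for }0\leqslant k\leqslant3. \]
\end{leftbar}

\textit{Proof.} If an even function is close to $e^{i\gamma}\phi(\cdot-\sigma)$, then $\phi(\cdot-\sigma)$ is close to $\phi(\cdot+\sigma)$, so $\sigma$ is small. By Proposition 1, $\psi(t)$ therefore stays as close as we wish in $H^1$ to the circle $\{e^{i\gamma}\phi\}$. The four functions $\Omega(e^{-i\gamma}\psi-\Phi(\omega,b),e_k)$ are $\mathscr C^1$ in $(\gamma,b_1,b_2,\omega)$ and $\psi\in H^{-1}$. At $(0,0,0,\omega_0)$ and $\psi=\phi$ they vanish, and their Jacobian in the parameters is the invertible matrix $-(\Omega(e_j,e_k))$. By the implicit function theorem and phase invariance, $\gamma$ modulo $2\pi$, $b$ and $\omega$ are $\mathscr C^1$ functions of $\psi\in H^{-1}$ near the circle. It remains to recall that $\psi\in\mathscr C(\R,H^1)\cap\mathscr C^1(\R,H^{-1})$ and to lift $\gamma$. \hfill\qedsymbol

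Our main unknown is the pair $Y=(v,d)$. For such pairs we define
\[ \|Y\|_\rho^2=\|\rho v\|^2+|d|^2,\qquad\cB Y=\Big(\cA v+(-d_2\cG_2,d_1\cG_1),\ \ 2\mu(d_2,-d_1)\Big). \]
Along the solution, we set $N(t)=\|Y(t)\|_\rho\leqslant C\epsilon$ and
\[ m=(m_0,m_1,m_2,m_3)=(\dot\gamma-\omega,\ \dot b_1-\mu_\omega b_2,\ \dot b_2+\mu_\omega b_1,\ \dot\omega). \]
We write the equation in two ways: as \eqref{NLS} with a localized source, and as a linear system with an error that is small in the local norm.

\begin{leftbar}
\textbf{Lemma 8.} For small $\epsilon$, the following holds on $\R$.
\begin{itemize}
\item \textit{(Parameters.)} $|m|\leqslant CN$.
\item \textit{(Nonlinear form.)} There is $F\in\mathscr C(\R,L^2)$ such that
\begin{equation}\label{far}
i\,\partial_tv+\partial_x^2v-\dot\gamma v+f(v)=F,\qquad\|\rho^{-2}F\|\leqslant CN.
\end{equation}
\item \textit{(Linear form.)} With $e=-\sum_jm_je_j\in E$, there is $R\in\mathscr C(\R,L^2\times\R^2)$ such that
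\begin{equation}\label{near}
\dot Y=\cB Y+(e,0)+R,\qquad\|R\|_\rho\leqslant o(1)N,
\end{equation}
where $o(1)$ tends to $0$ with $\epsilon$, uniformly in $t$ and in the solution.
\end{itemize}
\end{leftbar}

\textit{Proof.} Let $(\Phi_0,\Phi_1,\Phi_2,\Phi_3)=(i\Phi,\partial_{b_1}\Phi,\partial_{b_2}\Phi,\partial_\omega\Phi)$. By Lemma 5, $\Phi_j=e_j+o(1)\rho^3$. Inserting the decomposition in \eqref{NLS} gives
\begin{equation}\label{eqv}
i\,\partial_tv+\partial_x^2v-\dot\gamma v+f(\Phi+v)-f(\Phi)+\mathcal E+i\sum_jm_j\Phi_j=0.
\end{equation}
Take the scalar product with $e_k$. The first term vanishes by orthogonality. Since $\langle\partial_x^2v,e_k\rangle=\langle v,e_k''\rangle$, $|f(\Phi+v)-f(\Phi)|\leqslant C|v|$ and $|\mathcal E|\leqslant C|d|\rho^3$, we obtain
\[ \Big|\sum_jm_j\Omega(\Phi_j,e_k)-m_0\langle v,e_k\rangle\Big|\leqslant CN. \]
The matrix acting on $m$ is $(\Omega(e_j,e_k))+o(1)$, so $|m|\leqslant CN$.

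Since $f$ is $\mathscr C^2$ and $f(0)=0$, we have $|f(\Phi+v)-f(\Phi)-f(v)|\leqslant C|\Phi||v|\leqslant C\rho^3|v|$. The last two terms of \eqref{eqv} are bounded by $CN\rho^3$. This proves \eqref{far}.

Finally, $|\dot\gamma-\omega_0|+\|\Phi-\phi\|_{L^\infty}+\|v\|_{L^\infty}\leqslant C\epsilon$, so that
\[ \partial_x^2v-\dot\gamma v+f(\Phi+v)-f(\Phi)=-\cL_+v_1-i\cL_-v_2+\mathcal O(\epsilon|v|). \]
With Lemma 6, equation \eqref{eqv} becomes
\[ \partial_tv=\cA v+(-d_2\cG_2,d_1\cG_1)+e+\mathcal O(\epsilon|v|)+o(1)N\rho^3. \]
Also $\dot d=b\dot b=-2i\mu_\omega d+b(m_1+im_2)=-2i\mu d+\mathcal O(\epsilon N)$. These two identities give \eqref{near}. \hfill\qedsymbol

\section{Virial estimate at large scale}

For $A\geqslant A_0:=\max(8,2/\nu)$, let
\[ \zeta_A(x)=e^{-|x|/A},\qquad\varphi_A(x)=\int_0^x\zeta_A^2,\qquad\Theta_A=2\varphi_A\partial_x+\varphi_A'. \]
Then $|\varphi_A|\leqslant\min(|x|,A/2)$ and $\zeta_A^{-1}\leqslant e^{\nu|x|/2}$. For any $v\in H^1$, there is a point of $[0,1]$ where $|\zeta_Av|\leqslant C\|\rho v\|$. Integrating from this point, we find
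\begin{equation}\label{point}
|\zeta_Av|(x)\leqslant C\|\rho v\|+(1+|x|)^{1/2}\|\partial_x(\zeta_Av)\|.
\end{equation}

\begin{leftbar}
\textbf{Proposition 2.} Let $\mathbf I=\operatorname{Im}\int_\R\varphi_A\bar v\,\partial_xv$. If $A\geqslant A_0$ and $A\epsilon$ is small enough, then $|\mathbf I|\leqslant A\epsilon^2/2$ and
\[ \|\partial_x(\zeta_Av)\|^2\leqslant\dot{\mathbf I}+CN^2. \]
\end{leftbar}

\textit{Proof.} The bound on $\mathbf I$ is clear. Let $w=\zeta_Av$ and $Z=i\,\partial_tv+\partial_x^2v$. By \eqref{far}, $Z=\dot\gamma v-f(v)+F\in\mathscr C(\R,L^2)$. If $v$ is smooth in $x$, integration by parts gives
\[ \dot{\mathbf I}=\langle Z-\partial_x^2v,\Theta_Av\rangle=2\langle\zeta_A\partial_xv,\partial_xw\rangle+\langle Z,\Theta_Av\rangle. \]
The last expression is continuous in $(v,Z)\in H^1\times L^2$, so by mollification in $x$ it equals $\dot{\mathbf I}$ in general. We have $\langle v,\Theta_Av\rangle=0$, and three terms remain.

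First, $\zeta_A\partial_xv=\partial_xw+A^{-1}\sgn(x)w$. Using \eqref{point} at $x=0$ and $A\geqslant8$,
\[ 2\langle\zeta_A\partial_xv,\partial_xw\rangle=2\|\partial_xw\|^2-\frac2A|w(0)|^2\geqslant\frac32\|\partial_xw\|^2-CN^2. \]

Second, $|\Theta_Av|\leqslant2|x|e^{\nu|x|/2}|\partial_xw|+(1+|x|)|v|$, and therefore
\[ |\langle F,\Theta_Av\rangle|\leqslant\|\rho^{-2}F\|\,\|\rho^2\Theta_Av\|\leqslant CN(\|\partial_xw\|+N)\leqslant\frac14\|\partial_xw\|^2+CN^2. \]

Third, with $J=\int\zeta_A^2|v|^4=\int e^{2|x|/A}|w|^4$,
\[ |\langle f(v),\Theta_Av\rangle|=\Big|\int_\R\zeta_A^2\big(h(|v|^2)|v|^2-H(|v|^2)\big)\Big|\leqslant CJ. \]
Integrating by parts on each half-line,
\[ J=-A|w(0)|^4-\frac A2\int_\R\sgn(x)e^{2|x|/A}\partial_x|w|^4\leqslant2A\int_\R\zeta_A|v|^3|\partial_xw|\leqslant2A\epsilon J^{1/2}\|\partial_xw\|. \]
Thus $J\leqslant4A^2\epsilon^2\|\partial_xw\|^2$, and the third term is at most $\frac14\|\partial_xw\|^2$ when $A\epsilon$ is small. Adding the three estimates proves the result. \hfill\qedsymbol

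\section{The Fermi golden rule as a spectral property}

This section and the next one deal with the stationary equation
\begin{equation}\label{stat}
i\tau Y=\cB Y+(e,0)+R,\qquad\tau\in\R,
\end{equation}
which is the Fourier transform in time of \eqref{near}. Accordingly, the entries $v_1,v_2,d_1,d_2$ of $Y$ are now complex, and $i$ multiplies each entry. We extend $\cA$ and $\cB$ linearly and $\Omega$ bilinearly, and $E$ denotes the complex span of the $e_k$. We call $Y=(v,d)$ \textit{admissible} if $v$ is even, $v'\in L^2$, and $\Omega(v,z)=0$ for all $z\in E$. The last condition makes sense because $v=\mathcal O(1+|x|^{1/2})$.

\begin{leftbar}
\textbf{Proposition 3.} If $Y$ is admissible and solves \eqref{stat} with $R=0$, for some $\tau\in\R$ and $e\in E$, then $Y=0$.
\end{leftbar}

\textit{Proof.} By complex conjugation we may assume that $\tau\geqslant0$. The equations are
\[ (i\tau-\cA)v=(-d_2\cG_2,d_1\cG_1)+e,\qquad i\tau d_1=2\mu d_2,\qquad i\tau d_2=-2\mu d_1. \]
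Suppose that $d\neq0$. Then $\tau=2\mu$ and, after multiplication by a constant, $d=(1,i)$. Since $2i\mu$ is not an eigenvalue of $\cA$ on $E$, we can write $e=(2i\mu-\cA)\tilde e$ with $\tilde e\in E$. Define $u$ by $v-\tilde e=(u_1,iu_2)$. Then $u'\in L^2$ and
\[ \cL_+u_1-2\mu u_2=\cG_1,\qquad\cL_-u_2-2\mu u_1=\cG_2. \]
As $2\mu\neq\omega_0$, Lemma 2 shows that $u\in H^2$. The functions $\mathfrak g_j$ of $(H_3)$ are bounded, hence so are $\mathfrak g_j''$ and $\mathfrak g_j'$. We may therefore integrate by parts on $[-n,n]$, with boundary terms that tend to $0$:
\[ \int_\R(\cG_1\mathfrak g_1+\cG_2\mathfrak g_2)=\lim_{n\to+\infty}\int_{-n}^n\Big(u_1(\cL_+\mathfrak g_1-2\mu\mathfrak g_2)+u_2(\cL_-\mathfrak g_2-2\mu\mathfrak g_1)\Big)=0. \]
This contradicts $(H_3)$.

Hence $d=0$ and $(i\tau-\cA)v=e$. For every $z\in E$ we get $\Omega(e,z)=\Omega(v,(i\tau+\cA)z)=0$, so $e=0$. Then $(v_1,-iv_2)$ is an even solution of \eqref{sysL} with derivative in $L^2$. By Theorem 1, applied to its real and imaginary parts, it is a multiple of $(0,\phi)$ or of $\cV$. Thus $v\in E$. Since $v$ is also $\Omega$-orthogonal to $E$, it vanishes. \hfill\qedsymbol

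\section{Estimate of the local norm}

We now make Proposition 3 quantitative. The point is that $\eta$ below is arbitrary and that $A$ does not depend on $\tau$.

\begin{leftbar}
\textbf{Proposition 4.} For every $\eta>0$ there is $A\geqslant A_0$ with the following property. If $Y=(v,d)$ is admissible, $v\in H^1$, and \eqref{stat} holds for some $\tau\in\R$, $e\in E$ and $R$ with $\|R\|_\rho<+\infty$, then
\[ \|Y\|_\rho^2\leqslant\eta\big(\|\partial_x(\zeta_Av)\|^2+\|e\|^2\big)+A\|R\|_\rho^2. \]
\end{leftbar}

\textit{Proof.} Suppose that this fails for some $\eta$. For each integer $n\geqslant A_0$, taking $A=n$ and normalizing, we find $\tau_n$, $Y^n=(v^n,d^n)$, $e^n$ and $R^n$ as in the statement such that
\[ \|Y^n\|_\rho=1,\qquad\|\partial_x(\zeta_nv^n)\|^2+\|e^n\|^2\leqslant\frac1\eta,\qquad\|R^n\|_\rho^2\leqslant\frac1n. \]
By \eqref{point} and the Arzelà--Ascoli theorem, a subsequence of $\zeta_nv^n$ converges locally uniformly to an even function $v$, and $v'\in L^2$ by weak compactness. We may also assume that $d^n\to d$ and $e^n\to e\in E$. Since $\zeta_n\to1$ locally uniformly, $v^n\to v$ locally uniformly. Moreover, \eqref{point} gives
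\[ |v^n(x)|\leqslant C_\eta(1+|x|)^{1/2}e^{\nu|x|/2}. \]
By dominated convergence, $\|\rho(v^n-v)\|\to0$. Hence $Y=(v,d)$ is admissible and $\|Y\|_\rho=1$.

The right-hand side of $i\tau_nY^n=\cB Y^n+(e^n,0)+R^n$ converges in the sense of distributions. Since $Y^n\to Y\neq0$, this forces $\tau_n$ to converge to a finite limit $\tau$. Then $i\tau Y=\cB Y+(e,0)$, in contradiction with Proposition 3. \hfill\qedsymbol

\section{End of the proof and convergence of $\omega$}

We come back to the decomposition of Lemma 7 and choose the parameters. By Proposition 2 and the bound $|m|\leqslant CN$, there is a constant $C_0$, independent of $A$ and $\epsilon$, such that
\begin{equation}\label{vir}
\|\partial_x(\zeta_Av)\|^2+\|e\|^2\leqslant\dot{\mathbf I}+C_0N^2
\end{equation}
whenever $A\geqslant A_0$ and $A\epsilon$ is small. We take $\eta=1/(4C_0)$, and then $A$ as given by Proposition 4. Next we take $\epsilon$ so small that \eqref{vir} holds, that $\|R\|_\rho\leqslant N/(4\sqrt A)$ in \eqref{near}, and that $\partial_\omega\|\phi_\omega\|^2>0$ on $[\omega_0-\epsilon,\omega_0+\epsilon]$. Lemma 7 then provides $\delta$.

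\textit{(Integrability of $N^2$.)} Let $T\geqslant4\sqrt A$ and $\chi(t)=e^{-|t|/T}$. By \eqref{near},
\[ \partial_t(\chi Y)=\cB(\chi Y)+(\chi e,0)+\widetilde R,\qquad\text{where}\quad\widetilde R=\chi R+\dot\chi Y,\quad A\|\widetilde R\|_\rho^2\leqslant\tfrac14\chi^2N^2. \]
The functions $\chi Y$, $\chi e$ and $\widetilde R$ decay exponentially in time, in $H^1\times\R^2$, in $E$ and in the norm $\|\cdot\|_\rho$ respectively. We take the Fourier transform in $t$ of each real entry. For every $\tau$, the transform of $\chi Y$ is admissible, its first component is in $H^1$, and it solves an equation of the form \eqref{stat}. We apply Proposition 4 and integrate in $\tau$. Plancherel's theorem and \eqref{vir} give
\[ \int_\R\chi^2N^2\dd t\leqslant\eta\int_\R\chi^2\big(\|\partial_x(\zeta_Av)\|^2+\|e\|^2\big)\dd t+\frac14\int_\R\chi^2N^2\dd t\leqslant\eta\int_\R\chi^2\,\dot{\mathbf I}\dd t+\frac12\int_\R\chi^2N^2\dd t. \]
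All these integrals are finite. Integrating by parts, $\int\chi^2\,\dot{\mathbf I}\leqslant2\sup|\mathbf I|\leqslant A\epsilon^2$. Letting $T\to+\infty$, we conclude that
\begin{equation}\label{int}
\int_\R N^2\dd t=\int_\R\Big(\|\rho v\|^2+\frac14|b|^4\Big)\dd t\leqslant2\eta A\epsilon^2.
\end{equation}

\textit{(Decay of $v$ and $b$.)} By Lemma 8, $\partial_tv$ is bounded in $H^{-1}$ and $\dot d$ is bounded. As $v$ is bounded in $H^1$, the function $N^2$ is Lipschitz. With \eqref{int}, this gives $N(t)\to0$ as $t\to+\infty$. Hence
\begin{equation}\label{decay}
b(t)\to0,\qquad m(t)\to0,\qquad\|\rho v(t)\|_{L^\infty}^2\leqslant C\|\rho v(t)\|\,\|v(t)\|_{H^1}\to0.
\end{equation}

\textit{(Convergence of $\omega$.)} By \eqref{far},
\[ \Big|\frac{\mathrm d}{\mathrm dt}\|v\|^2\Big|=2|\langle iF,v\rangle|\leqslant CN^2, \]
so $\|v(t)\|^2$ has a limit as $t\to+\infty$, by \eqref{int}. The conservation of mass and \eqref{decay} give, as $t\to+\infty$,
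\[ \|\psi(0)\|^2=\|\Phi\|^2+2\langle\Phi,v\rangle+\|v\|^2=\|\phi_{\omega(t)}\|^2+\|v(t)\|^2+o(1). \]
Thus $\|\phi_{\omega(t)}\|^2$ converges. The map $\omega\mapsto\|\phi_\omega\|^2$ is continuous and strictly increasing on $[\omega_0-\epsilon,\omega_0+\epsilon]$, so $\omega(t)$ converges to some $\omega_+$ in this interval. It follows that $\dot\gamma=\omega+m_0\to\omega_+$ and that $\Phi(\omega(t),b(t))\to\phi_{\omega_+}$ in $L^\infty(\R)$. For a bounded interval $I$, \eqref{decay} finally yields
\[ \|\psi(t)-e^{i\gamma(t)}\phi_{\omega_+}\|_{L^\infty(I)}\leqslant\|\Phi(\omega(t),b(t))-\phi_{\omega_+}\|_{L^\infty}+\|v(t)\|_{L^\infty(I)}\longrightarrow0. \]
This proves Theorem 2. \hfill\qedsymbol

\end{document}
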